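\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Listing Theta Graphs and Bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t$ four-cycles of a graph can be listed in $O(\min(n^2,m^{4/3})+t)$ time, and this was recently generalized to all even cycles. We go beyond cycles. For all fixed $k$ and $s$, we list the $t$ copies of the theta graph $\Theta_{k,s}$, which consists of $s$ internally disjoint paths of length $k$ between two nodes, in $O(n^2+t)$ time. For $k,s\ge3$, even detection in $O(n^2)$ time appears to be new. We also list the $t$ copies of $K_{r,s}$, for $2\le r\le s$, in $O(\min(n^r,m^{rs/(r+s-1)})+t)$ time. Both algorithms can be run with constant delay. For long theta graphs with at least three paths, the exponent $2$ is optimal among combinatorial algorithms, even in terms of $m$, under the combinatorial clique hypothesis.
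\end{abstract}

\section{Introduction}

When is listing all copies of a pattern no more expensive than finding one, apart from writing the output?\footnote{Graphs are simple and undirected, with $n$ nodes, $m$ edges and no isolated nodes. Copies are subgraphs, not necessarily induced, and $t$ denotes their number. The pattern is fixed, and hidden constants depend on it.}
The basic example is the $4$-cycle. Abboud, Khoury, Leibowitz, and Safier~\cite{AKLS} list $4$-cycles in $O(\min(n^2+t,(m^{4/3}+t)\log^2n))$ time. Independently, Jin and Xu~\cite{JX} enumerate them with constant delay after $O(\min(n^2,m^{4/3}))$ preprocessing, which is the classical time for detection~\cite{AYZ97}.

Later work concentrated on longer even cycles. A $2k$-cycle can be detected in $O(n^2)$ time~\cite{YZ} and in $O(m^{2k/(k+1)})$ time~\cite{DKS}. Six-cycles were listed in $\tilde O(n^2+t)$ time~\cite{JVZ} and in $\tilde O(m^{8/5}+t)$ time~\cite{VW}, and $2k$-cycles in $\tilde O(m^{(2k^2-k+1)/(k^2+1)}+t)$ time~\cite{NNP}. A very recent preprint~\cite{Even} reaches $O(m^{2k/(k+1)}+t)$.

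Even cycles are the case $s=2$ of a two-parameter family. The \emph{theta graph} $\Theta_{k,s}$ consists of two nodes, its \emph{poles}, joined by $s$ internally disjoint paths with $k$ edges each. Color-coding~\cite{AYZ95} lists its copies in $\tilde O(nm+t)$ time. Graphs without a copy have $O(n^{1+1/k})$ edges~\cite{FS}, so this gives detection in $\tilde O(n^{2+1/k})$ time. We know of no quadratic algorithm for $k,s\ge3$, even for detection. Our main result covers the whole family.

\begin{theorem}\label{thm:theta}
For all $k,s\ge2$, the copies of $\Theta_{k,s}$ can be enumerated deterministically, without repetitions, with $O(n^2)$ preprocessing time and constant delay. In particular, they can be listed in $O(n^2+t)$ time.
\end{theorem}

The bound in terms of $m$ extends to the other natural family that contains the $4$-cycle.

\begin{theorem}\label{thm:biclique}
For all $2\le r\le s$, the copies of $K_{r,s}$ can be enumerated, without repetitions, with $O(\min(n^r,m^{rs/(r+s-1)}))$ preprocessing time and constant delay.
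\end{theorem}

The case $r=s=2$ is the result of Jin and Xu; we give a deterministic algorithm for all other cases. For $K_{2,s}=\Theta_{2,s}$ the exponent is $2-2/(s+1)$, whereas the colored version of the problem gives $2-1/s$~\cite{BG}. For $K_{3,3}$ the exponent is $9/5$, although $K_{3,3}$ is not among the subquadratic patterns in the colored classification of Bringmann and Gorbachev~\cite{BG}.

Thus $\Theta_{k,s}$ can be listed in time subquadratic in $m$ when $k=2$ or $s=2$. One may hope that this holds for all theta graphs. Our last result is evidence that it does not.

\begin{theorem}\label{thm:lower}
Let $k\ge61$, $s\ge3$ and $0<\varepsilon\le1$. If $\Theta_{k,s}$ can be detected in $O(m^{2-\varepsilon})$ time, then, by a combinatorial reduction, a $6$-clique in an $N$-node graph can be detected in $O(N^{6-3\varepsilon})$ time.
\end{theorem}

The combinatorial clique hypothesis (see~\cite{ABV}) rules out such a combinatorial algorithm for $6$-clique. Under it, and for these $k$ and $s$, Theorem~\ref{thm:theta} has the optimal combinatorial exponent in both $n$ and $m$. This says nothing against algorithms that use fast matrix multiplication.

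\paragraph{What is new and what is left open.}
The listing bound of Theorem~\ref{thm:theta} is folklore for $k=2$. For $s=2$ it follows from~\cite{Even}, because supersaturation of even cycles~\cite{MS} gives $m^{2k/(k+1)}=O(n^2+t)$. The new range is $k,s\ge3$. We do not lower the exponent for the $4$-cycle itself. Doing so would contradict the conjecture of Yuster and Zwick~\cite{YZ} that even-cycle detection needs essentially quadratic time. (The $3$-SUM Conjecture, on which the lower bounds of~\cite{ABF,JX} rest, has been refuted~\cite{AV}.) We also leave open the best exponent of $m$ for $s\ge3$ and $3\le k\le60$, and whether Theorem~\ref{thm:biclique} is tight.

\paragraph{Borrowed ideas.}
Storing a few paths per pair of nodes, so that one of them avoids any small set, is Monien's idea of representative families~\cite{Monien}. Generating a path only if both of its maximal subpaths were stored is modeled on the locally shortest paths of Demetrescu and Italiano~\cite{DI}. Such paths resemble the admissible paths of Conlon, Janzer, and Lee~\cite{CJL}. Lengthening paths inside a dense bipartite graph is classical~\cite{BS,FS}. Our output phase is in the spirit of reverse search~\cite{AF}, and charging the work to the output follows~\cite{AKLS,JX}.

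\section{Upper bounds for Theta Listing}

Section~\ref{sec:warmup} handles paths of length two and sets up the accounting. Sections~\ref{sec:overview}--\ref{sec:listing} prove Theorem~\ref{thm:theta}.

As is usual for enumeration, we work on a RAM with constant-time lookup tables indexed by tuples of $O(1)$ nodes. These are lazily initialized arrays in a polynomial address space. Hashing can be used instead, at the price of randomization.

\subsection{Warm-up: An $O(n^r+t)$ algorithm for bicliques}\label{sec:warmup}

It is convenient to let an algorithm \emph{report} a copy more than once. Call it \emph{$B$-paced} if, for some integer constant $c$,
\begin{itemize}
\item it reports only copies of the pattern, each at least once and at most $c$ times, and
\item at every moment it has made at most $c(B+e)$ steps, where $e$ is the number of reports so far.
\end{itemize}
The following is a form of the Cheater's Lemma~\cite{CK}.

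\begin{lemma}\label{lem:paced}
Given the value $B$, a $B$-paced algorithm can be turned into one that enumerates the copies without repetitions, with $O(B)$ preprocessing time and constant delay.
\end{lemma}
\begin{proof}
Simulate the algorithm. Use a table to discard repeated reports, and put the others in a queue. The first $cB$ steps are the preprocessing. After that, output one element of the queue every $c^2$ steps. After $cB+ic^2$ steps there have been at least $ic$ reports, hence at least $i$ distinct ones, so the queue is nonempty whenever it is needed. When the simulation ends, output the rest of the queue.
\end{proof}

For bicliques we use the following operation, with a parameter $q\ge2$. For a set of nodes $S$, called a \emph{key}, we maintain a list $L(S)$ of common neighbors of $S$. To \emph{insert} a new common neighbor $x$ under $S$, add it to $L(S)$, and report the biclique with sides $S$ and $X$ for every $q$-subset $X\subseteq L(S)$ that contains $x$. This takes constant time, plus constant time per report. Only the first $q-1$ insertions under a key report nothing.

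\begin{observation}[Folklore]\label{obs:warmup}
For $2\le r\le s$, there is an $n^r$-paced algorithm for $K_{r,s}$.
\end{observation}
\begin{proof}
Take $q=s$. For every node $x$ and every $r$-subset $S$ of its neighbors, insert $x$ under $S$. Each copy is reported once, or twice if $r=s$. At most $(s-1)n^r$ insertions report nothing.
\end{proof}

\subsection{An $O(n^2+t)$-time algorithm}\label{sec:overview}

For $r=2$ the warm-up works because different $2$-paths between two nodes are automatically internally disjoint. Longer paths are not, and we cannot afford even a search of depth three from each node. To see this, take a graph of degree $d=n^{\varepsilon}$ and girth above $2k$, and add a hub adjacent to all nodes. Every search sees all the edges, so the searches cost $\Omega(n^{2+\varepsilon})$ in total. However, there are only $O(nd^{sk})$ copies of $\Theta_{k,s}$, which is far fewer when $\varepsilon$ is small. The work done behind the hub has to be shared.

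We share it by keeping only a constant number of paths of each length between each two nodes. A longer path is considered only if both of its maximal subpaths were kept. Then no node lies on more than a constant number of the considered paths between two given nodes. So these paths behave almost like the $2$-paths of the warm-up.

Here is the definition. An \emph{$\ell$-path} is a sequence $(x_0,\dots,x_\ell)$ of distinct nodes in which consecutive nodes are adjacent. Its \emph{inner} nodes are $x_1,\dots,x_{\ell-1}$. Subpaths always have at least one edge. Number the nodes and compare paths lexicographically. Let
\[
K_1=1,\qquad K_\ell=sk^2K_{\ell-1}^2+1\quad(2\le\ell\le k).
\]
\begin{itemize}
\item Every $1$-path is \emph{kept}.
\item For $2\le\ell\le k$, an $\ell$-path $(x_0,\dots,x_\ell)$ is an \emph{$\ell$-candidate} if both $(x_0,\dots,x_{\ell-1})$ and $(x_1,\dots,x_\ell)$ are kept.
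\item For every ordered pair $(u,v)$, the $K_\ell$ smallest $\ell$-candidates from $u$ to $v$ are \emph{kept}. If there are fewer, all of them are kept.
\end{itemize}
By induction, every proper subpath of a candidate is kept.

Two questions remain. First, the candidates that are not kept still take time to generate, and they must be paid for by copies of $\Theta_{k,s}$, even when they are shorter than $k$. Second, the paths of a copy need not be candidates at all, and yet the copy must be listed.

\paragraph{A road-map.}
Section~\ref{sec:candidates} answers the first question: all but $O(n^2)$ candidates extend to copies. Section~\ref{sec:listing} answers the second: every copy can be reached from a copy made of kept paths by exchanging subpaths for candidates.

\subsection{The Candidate Theorem}\label{sec:candidates}

\begin{theorem}\label{thm:candidates}
Fix a node $u$ and $2\le\ell\le k$, and let $\mathcal C$ be the set of $\ell$-candidates that start at $u$. Given $\mathcal C$, we can compute in $O(n+|\mathcal C|)$ time a set $\mathcal C'\subseteq\mathcal C$ with $|\mathcal C\setminus\mathcal C'|\le2K_\ell n$ and, for every $P\in\mathcal C'$, a copy of $\Theta_{k,s}$ that contains $P$.
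\end{theorem}

A copy contains only $O(1)$ paths, so the theorem implies that there are $O(n^2+t)$ candidates in total. Its proof uses two lemmas. The first says that candidates are spread out, and the second produces $\mathcal C'$.

\begin{lemma}\label{lem:spread}
Let $u,v$ be nodes and let $F$ be a set of at most $sk$ nodes. Fewer than $K_\ell$ of the $\ell$-candidates from $u$ to $v$ have an inner node in $F$.
\end{lemma}
\begin{proof}
Fix $z\in F$ and $1\le i<\ell$. A candidate with $x_i=z$ consists of a kept $i$-path from $u$ to $z$ followed by a kept $(\ell-i)$-path from $z$ to $v$. There are at most $K_iK_{\ell-i}\le K_{\ell-1}^2$ such candidates. Summing over $z$ and $i$ gives at most $sk^2K_{\ell-1}^2<K_\ell$.
\end{proof}

\begin{lemma}\label{lem:peel}
In the setting of Theorem~\ref{thm:candidates}, we can compute in $O(n+|\mathcal C|)$ time a set $\mathcal C'\subseteq\mathcal C$ with $|\mathcal C\setminus\mathcal C'|\le2K_\ell n$ and the following property. Let $Y$ be the set of next-to-last nodes and $Z$ the set of last nodes of the paths in $\mathcal C'$. Given any set $F$ of at most $sk$ nodes, we can find in constant time
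\begin{enumerate}
\item[(a)] for any $z\in Z$, an $\ell$-path from $u$ to $z$ with no inner node in $F$;
\item[(b)] for any $z\in Z$, a neighbor of $z$ in $Y\setminus F$;
\item[(c)] for any $y\in Y$, a neighbor of $y$ in $Z\setminus F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put each path of $\mathcal C$ in two buckets, one for its last node and one for its next-to-last node. There are $2n$ buckets. While some nonempty bucket has fewer than $K_\ell$ paths, delete these paths from both of their buckets. Let $\mathcal C'$ be the set of surviving paths. Each bucket triggers a deletion at most once, so at most $2K_\ell n$ paths are deleted. With counters and linked lists this takes linear time.

Now every nonempty bucket has at least $K_\ell$ paths. For (a), inspect $K_\ell$ paths of $\mathcal C'$ that end at $z$. By Lemma~\ref{lem:spread}, one of them has no inner node in $F$. Its next-to-last node is an inner node, since $\ell\ge2$, and this gives (b).

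For (c), inspect $K_\ell$ paths of $\mathcal C'$ whose next-to-last node is $y$. Each is a kept $(\ell-1)$-path from $u$ to $y$ followed by one more node. Hence at most $skK_{\ell-1}<K_\ell$ of them end in $F$. Take the last node of any other one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:candidates}]
Take $\mathcal C'$ from Lemma~\ref{lem:peel} and let $P\in\mathcal C'$. We build the copy greedily, starting from $P$. Throughout, $F$ is the set of nodes used so far, so $|F|\le2+s(k-1)\le sk$. By (b) and (c), we can walk alternately between $Z$ and $Y$ and visit a new node at every step. The sets $Y$ and $Z$ may overlap, which does not matter.

The path $P$ ends in $Z$. Extend it by $k-\ell$ alternating steps to a $k$-path from $u$ to some node $w$. Then $w\in Z$ if $k-\ell$ is even, and $w\in Y$ if $k-\ell$ is odd.

Now repeat the following $s-1$ times. Walk $k-\ell$ alternating steps from $w$, treating it as a node of $Z$ in the even case and of $Y$ in the odd case. In both cases the walk ends at a node $z\in Z$, with $z=w$ if $k=\ell$. By (a), join $u$ to $z$ by an $\ell$-path whose inner nodes are new. This path and the reversed walk form a $k$-path from $u$ to $w$ that is internally disjoint from the previous ones.

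The result is a copy of $\Theta_{k,s}$ that contains $P$, built in constant time.
\end{proof}

\subsection{Listing theta graphs}\label{sec:listing}

By Lemma~\ref{lem:paced}, the following implies Theorem~\ref{thm:theta}.

\begin{theorem}\label{thm:paced}
There is a deterministic $n^2$-paced algorithm for $\Theta_{k,s}$.
\end{theorem}

The algorithm has two phases. The first computes the candidates, and the second uses them to reach all copies.

\begin{lemma}\label{lem:phase1}
We can compute all candidates and all kept paths, grouped by length and endpoints, while reporting copies of $\Theta_{k,s}$, so that each copy is reported $O(1)$ times and the time spent is always $O(n^2+e)$, where $e$ is the number of reports so far.
\end{lemma}
\begin{proof}
We store each kept path in a table under its first node, under its pair of endpoints, and under the sequence of all its nodes but the last. There are separate tables for each length. For $1$-paths this takes $O(m)$ time.

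For $\ell=2,\dots,k$ in this order, and for every node $u$, do the following.
\begin{enumerate}
\item For each of the at most $K_{\ell-1}n$ kept paths $(x_0,\dots,x_{\ell-1})$ with $x_0=u$, look up all kept paths of the form $(x_1,\dots,x_{\ell-1},x_\ell)$. At most one of them has $x_\ell=u$, and each of the others yields a candidate. This generates the set $\mathcal C$ of $\ell$-candidates that start at $u$, each exactly once.
\item Group $\mathcal C$ by last node, and select the $K_\ell$ smallest paths of each group in one scan. Store them as kept paths.
\item Apply Theorem~\ref{thm:candidates} to $\mathcal C$, and report the copy built for each $P\in\mathcal C'$.
\end{enumerate}
An iteration takes $O(n+|\mathcal C|)$ time and makes at least $|\mathcal C|-O(n)$ reports. So the completed iterations take $O(n^2+e)$ time together. The iteration in progress adds $O(n^2)$, because $|\mathcal C|\le K_{\ell-1}n^2$. Finally, different reports of the same copy come from different paths inside it, and there are $O(1)$ such paths.
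\end{proof}

A \emph{labeled theta} is a sequence $T=(P_1,\dots,P_s)$ of internally disjoint $k$-paths with a common first node and a common last node. Every copy of $\Theta_{k,s}$ corresponds to at least one and at most $O(1)$ labeled thetas. We call $T$ \emph{basic} if all of $P_1,\dots,P_s$ are kept.

A \emph{swap} changes a labeled theta $T$ as follows. Choose a kept subpath $Q$ of some $P_i$, of length $j\ge2$. Choose a $j$-candidate $Q'$ with the same first and last nodes as $Q$ and with no inner node in $V(T)\setminus V(Q)$. Replace $Q$ by $Q'$. The result is again a labeled theta.

\begin{lemma}\label{lem:reach}
Every labeled theta can be obtained from a basic one by a sequence of swaps.
\end{lemma}
\begin{proof}
Order the labeled thetas lexicographically, as concatenations of their paths, and use induction. Suppose that $T'$ is not basic. Let $Q'$ be a shortest subpath of one of its paths that is not kept, and let $j$ be its length. Then $j\ge2$, and by minimality $Q'$ is a candidate.

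Since $Q'$ is not kept, there are $K_j$ kept $j$-candidates with the same first and last nodes, all smaller than $Q'$. Let $F=V(T')\setminus V(Q')$, so that $|F|\le sk$. By Lemma~\ref{lem:spread}, one of these kept paths, say $Q$, has no inner node in $F$. Replacing $Q'$ by $Q$ gives a labeled theta $T$ that is smaller than $T'$. As $V(T)\setminus V(Q)=F$, changing $Q$ back to $Q'$ is a swap from $T$ to $T'$. Apply the induction hypothesis to $T$.
\end{proof}

\begin{lemma}\label{lem:swaps}
Each labeled theta is the result of $O(1)$ swaps. Given the output of Lemma~\ref{lem:phase1}, all swaps from a given labeled theta can be generated with constant delay.
\end{lemma}
\begin{proof}
A swap that results in $T'$ is determined by the position of $Q'$ in $T'$ and by the kept path $Q$. There are $O(1)$ positions, and each position leaves at most $K_k$ choices for $Q$.

To generate the swaps from $T$, go over the $O(1)$ choices of $Q$. For each, scan the candidates with the same length and the same first and last nodes. By Lemma~\ref{lem:spread}, fewer than $K_k$ of them have an inner node in $V(T)\setminus V(Q)$. Every other one gives a swap.
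\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paced}]
Run the algorithm of Lemma~\ref{lem:phase1}. Next, for every ordered pair of nodes, test the at most $K_k^s$ sequences of $s$ kept $k$-paths between them. This finds all basic labeled thetas in $O(n^2)$ time. Report them, mark them in a table, and put them in a queue.

While the queue is nonempty, remove a labeled theta from it and generate all swaps from it. Report the result of every swap. If the result is unmarked, mark it and add it to the queue.

By Lemma~\ref{lem:reach}, every copy is reported. Each labeled theta is processed once, so by Lemma~\ref{lem:swaps} each copy is reported $O(1)$ times. Processing a labeled theta takes constant time per report, plus a constant that we charge to the report that put it in the queue. Hence the time spent is $O(n^2+e)$ at every moment.
\end{proof}

\section{Upper bounds for Biclique Listing}

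We prove Theorem~\ref{thm:biclique} for $s\ge3$. By Observation~\ref{obs:warmup} and Lemma~\ref{lem:paced}, it suffices to prove the following and run the better of the two algorithms.

\begin{theorem}
Let $2\le r\le s$ and $s\ge3$, and let $\gamma=rs/(r+s-1)$. There is a deterministic $m^\gamma$-paced algorithm for $K_{r,s}$.
\end{theorem}
\begin{proof}
We split the nodes by degree, as in~\cite{AYZ97,AKLS}. Call a node \emph{heavy} if its degree exceeds $\Delta=m^{(s-1)/(r+s-1)}$, and \emph{light} otherwise. The number $h$ of heavy nodes is at most $2m^{r/(r+s-1)}$. Therefore
\begin{equation}\label{eq:bounds}
h^s=O(m^\gamma),\qquad m\Delta^{r-1}=m^\gamma,\qquad mh=O(m^\gamma).
\end{equation}
The last bound holds because $rs-(2r+s-1)=(r-1)(s-2)-1\ge0$. Write a copy as $(A,S)$, where $|A|=s$ and $|S|=r$. We treat two types of copies, with separate tables, using the insertions of Section~\ref{sec:warmup}.

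\begin{description}
\item[Type 1: all nodes of $A$ are heavy.]
Compute the list of heavy neighbors of every node, in $O(m)$ time. For every node $x$ and every $s$-subset $A$ of its heavy neighbors, insert $x$ under $A$, with $q=r$. This reports all copies of this type. At most $rh^s$ insertions report nothing.

\item[Type 2: some node of $A$ is light.]
For every light node $a$ and every $r$-subset $S$ of its neighborhood $N(a)$, insert $a$ under $S$, with $q=s$. There are at most $2m\Delta^{r-1}$ such insertions, and hence at most that many keys.

It remains to insert the heavy common neighbors of these keys. For each heavy node $a'$, mark its neighbors and compute $N(a)\cap N(a')$ for all light nodes $a$. This takes $O(mh)$ time in total. For each $r$-subset $S\subseteq N(a)\cap N(a')$, \emph{visit} the triple $(a,a',S)$ as follows. Insert $a'$ under $S$ unless it is already there. Then, if $|L(S)|\ge s$, report one copy $(A,S)$ with $\{a,a'\}\subseteq A\subseteq L(S)$.

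A visit reports nothing only if $a$ and $a'$ both lie in a list $L(S)$ of size less than $s$. This happens at most $s^2$ times per key. In the end, $L(S)$ contains all common neighbors of $S$, for every key $S$. So every copy of this type is reported by an insertion.
\end{description}

Each copy is reported $O(1)$ times by insertions. It is reported $O(1)$ more times by visits, since it contains all nodes of the visited triple. By~\eqref{eq:bounds}, the work that is not charged to a report is $O(m^\gamma)$.
\end{proof}

\section{A lower bound for Theta Detection}

The reduction spreads a $6$-clique over three paths, in the manner of clique embeddings~\cite{FKZ,BG}. It then subdivides the edges so that no unintended copy can appear.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G_0$ be a graph with $N$ nodes. We first build a graph with five layers,
\[
U,\qquad \bigcup_{i=1}^s X_i,\qquad \bigcup_{i=1}^s Y_i,\qquad \bigcup_{i=1}^s Z_i,\qquad W.
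\]
Each of $U$ and $W$ is a copy of the set of ordered triangles of $G_0$. Each of $X_i,Y_i,Z_i$ is a copy of $V(G_0)^2$. The indices of triangle nodes are read modulo $3$. For each $i=1,\dots,s$, join
\begin{enumerate}
\item $(a_0,a_1,a_2)\in U$ to $(a_i,a_{i+1})\in X_i$;
\item $(a,a')\in X_i$ to $(a,b)\in Y_i$, whenever $ab$ and $a'b$ are edges of $G_0$;
\item $(a,b)\in Y_i$ to $(b,b')\in Z_i$, whenever $ab'$ is an edge of $G_0$;
\item $(b_i,b_{i+1})\in Z_i$ to $(b_0,b_1,b_2)\in W$.
\end{enumerate}
There is a $4$-path from $(a_0,a_1,a_2)\in U$ to $(b_0,b_1,b_2)\in W$ through $X_i$ exactly when $a_ib_i$, $a_{i+1}b_i$ and $a_ib_{i+1}$ are edges of $G_0$. As $s\ge3$, these conditions together cover all nine pairs. So such paths exist for all $i$ exactly when the two triangles form a $6$-clique.

Write $k=4L+1+d$ with $d\in\{4,5,6,7\}$. Since $k\ge61$, we have $L\ge14$. Replace the edges of the four kinds by paths of lengths $L+1$, $L$, $L$ and $L+d$, respectively, and discard isolated nodes. Call these paths \emph{segments}, and call the resulting graph $G$. It has $O(N^3)$ edges and is built in $O(N^3)$ time. A $6$-clique in $G_0$ gives a copy of $\Theta_{k,s}$ in $G$.

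Conversely, take a copy of $\Theta_{k,s}$ in $G$. Its poles have degree at least three, so they are not subdivision nodes, and each of its paths consists of whole segments. Three or fewer segments have total length at most $3L+3d<k$. Five or more have total length at least $5L>k$. So each path has exactly four segments.

If $p$ of them are of the first kind and $p'$ are of the fourth kind, then $p+dp'=1+d$. Since $p\le4\le d$, this forces $p=p'=1$. Thus the path meets both $U$ and $W$. Having only four segments, it runs straight through the five layers, so the poles lie in $U$ and $W$. The pole in $U$ has exactly one segment to each $X_i$, and the copy uses all $s$ of them. Hence the two poles form a $6$-clique.

Running the assumed detection algorithm on $G$ therefore solves $6$-clique in $O(N^{6-3\varepsilon})$ time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABV} A.~Abboud, A.~Backurs, and V.~Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. FOCS 2015.

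\bibitem{ABF} A.~Abboud, K.~Bringmann, and N.~Fischer. Stronger 3-SUM lower bounds for approximate distance oracles via additive combinatorics. STOC 2023.

\bibitem{AKLS} A.~Abboud, S.~Khoury, O.~Leibowitz, and R.~Safier. Listing 4-cycles. FSTTCS 2023. arXiv:2211.10022.

\bibitem{AV} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.

\bibitem{AYZ95} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM} 42, 1995.

\bibitem{AYZ97} N.~Alon, R.~Yuster, and U.~Zwick. Finding and counting given length cycles. \emph{Algorithmica} 17, 1997.

\bibitem{AF} D.~Avis and K.~Fukuda. Reverse search for enumeration. \emph{Discrete Appl. Math.} 65, 1996.

\bibitem{BS} J.~A. Bondy and M.~Simonovits. Cycles of even length in graphs. \emph{J. Combin. Theory Ser. B} 16, 1974.

\bibitem{BG} K.~Bringmann and E.~Gorbachev. A fine-grained classification of subquadratic patterns for subgraph listing and friends. STOC 2025. arXiv:2404.04369.

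\bibitem{CK} N.~Carmeli and M.~Kr\"oll. On the enumeration complexity of unions of conjunctive queries. \emph{ACM Trans. Database Syst.} 46, 2021.

\bibitem{CJL} D.~Conlon, O.~Janzer, and J.~Lee. More on the extremal number of subdivisions. \emph{Combinatorica} 41, 2021.

\bibitem{DKS} S.~Dahlgaard, M.~B.~T. Knudsen, and M.~St\"ockel. Finding even cycles faster via capped $k$-walks. STOC 2017.

\bibitem{DI} C.~Demetrescu and G.~F. Italiano. A new approach to dynamic all pairs shortest paths. \emph{J. ACM} 51, 2004.

\bibitem{FKZ} A.~Z. Fan, P.~Koutris, and H.~Zhao. The fine-grained complexity of Boolean conjunctive queries and sum-product problems. ICALP 2023.

\bibitem{FS} R.~J. Faudree and M.~Simonovits. On a class of degenerate extremal graph problems. \emph{Combinatorica} 3, 1983.

\bibitem{JVZ} C.~Jin, V.~Vassilevska Williams, and R.~Zhou. Listing 6-cycles. SOSA 2024. arXiv:2310.14575.

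\bibitem{JX} C.~Jin and Y.~Xu. Removing additive structure in 3SUM-based reductions. STOC 2023.

\bibitem{Even} Listing even cycles --- all for the price of one (plus shipping). Preprint, arXiv:2612.44451.

\bibitem{Monien} B.~Monien. How to find long paths efficiently. \emph{Ann. Discrete Math.} 25, 1985.

\bibitem{MS} R.~Morris and D.~Saxton. The number of $C_{2\ell}$-free graphs. \emph{Adv. Math.} 298, 2016.

\bibitem{NNP} V.~Nakos, H.~Q. Ngo, and A.~Panayi. Listing even cycles faster than the submodular-width barrier. arXiv:2605.30564.

\bibitem{VW} V.~Vassilevska Williams and A.~Westover. Listing 6-cycles in sparse graphs. ITCS 2025. arXiv:2411.07499.

\bibitem{YZ} R.~Yuster and U.~Zwick. Finding even cycles even faster. \emph{SIAM J. Discrete Math.} 10, 1997.

\end{thebibliography}
\end{document}
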